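\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{main}{Optimal Reduction Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\K}{k_{can}}
\newcommand{\bi}{\mathbf i}
\newcommand{\one}{\mathbf 1}

\title{The optimal reduction of lattice cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
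Let $M$ be a rational homology sphere which is the link of a normal surface singularity. The Reduction Theorem of L\'aszl\'o and N\'emethi computes the lattice cohomology of $M$ in a lattice whose rank is the number of `bad' vertices of a plumbing graph. This number depends on the graph, and it bounds the non--vanishing degrees only from above.

We determine the smallest possible rank $\rho(M)$ for every $M$. We give a blow up procedure which reaches it from any graph, and we prove that $\bH^q_{red}(M)\neq0$ if and only if $0\leq q<\rho(M)$. The minimal good graph can require $2\rho(M)$ bad vertices, but never more.

As applications, we obtain a min--max formula for $\rho$, its monotonicity under finite maps of singularities, and the following characterization: $M$ has an almost rational graph if and only if its Heegaard--Floer homology is supported in even degrees.
\end{abstract}

\maketitle

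\section{Introduction}

A recurring theme in the theory of normal surface singularities is the passage between the combinatorics of a resolution graph $G$ and the invariants of the link $M$. Throughout the article $M$ is a rational homology sphere. The model case is that of {\em rational} singularities. Artin recognized them from the graph \cite{Artin62,Artin66}. N\'emethi showed that they are exactly those whose reduced {\em lattice cohomology} $\bH^*_{red}(M)$ vanishes \cite{N05,N08}, and later that they are exactly those whose link is an $L$--space \cite{N17}.

Beyond this case, graphs are ordered by their {\em `bad' vertices}. A set of vertices is a family of bad vertices if the graph becomes rational after their Euler numbers are lowered. Let $\nu(G)$ be the smallest size of such a family; graphs with $\nu(G)\leq1$ are called {\em almost rational}. The {\em Reduction Theorem} of L\'aszl\'o and N\'emethi \cite{L,LN} replaces the lattice of $G$ by a weighted lattice of rank $\nu(G)$ with the same cohomology. In particular $\bH^q_{red}(M)=0$ for $q\geq\nu(G)$, a vanishing first proved in \cite{N11}.

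The theorem has since been developed in several directions. It holds at the level of homotopy types and it has a filtered version \cite{Nbook,Nfilt}. It also has analytic counterparts \cite{AN,NS}. All these results give sufficient conditions for a reduction. On the other side, N\'emethi and Rom\'an \cite{NR} found, among the surgeries along connected sums of algebraic knots, examples with $\bH^{\nu-1}\neq0$ for each $\nu\geq 2$. This leaves open the following question.
\begin{center}
{\bf For a given link, how far can the lattice be reduced,\\ and in which degrees is its cohomology non--zero?}
\end{center}

We answer it for every $M$. Let $\rho(M)$ be the minimum of $\nu(G)$ over all negative definite plumbing graphs of $M$, and let $\bH^*(M)$ be the sum of the lattice cohomologies over all $spin^c$--structures.

\begin{main}
\
\begin{itemize}
\item[(a)] An explicit sequence of blow ups transforms any negative definite graph of $M$ into one with a family of $\rho(M)$ bad vertices. Hence the lattice cohomology reduces to rank $\rho(M)$.
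\item[(b)] $\bH^q_{red}(M)\neq0$ if and only if $0\leq q<\rho(M)$.
\item[(c)] Weighted lattices of rank less than $\rho(M)$ cannot compute $\bH^*(M)$, whatever their weights are.
\end{itemize}
\end{main}

The precise form is Theorem \ref{th:main}. Once the graph in (a) is found, the isomorphism is the one of \cite{L,LN}. What is new is the construction of this graph and the non--vanishing in (b), which turns the bound of \cite{L,LN,N11} into an equality for every link. To our knowledge, (b) was known in general only for $q=0$. The blow ups are necessary: for each $r\geq 1$ there is a minimal good graph with $\nu(G)=2r$ and $\rho(M)=r$.

The case $q=1$, combined with Zemke's identification of lattice and Heegaard--Floer homology \cite{Z}, shows that the odd part of the Heegaard--Floer homology vanishes {\em only} for almost rational manifolds. This is the converse of a theorem of Ozsv\'ath--Szab\'o and N\'emethi \cite{OSz,N05}. We also express $\rho(M)$ as a maximum, which makes non--vanishing easy to verify on a given graph, and we prove that $\rho$ is monotone under finite maps.

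The proof removes rational branches from the graph one after the other. Each branch contributes one bad vertex and one cohomological degree. Several ingredients have earlier origins. The cycles we use are Laufer's minimally elliptic cycles \cite{Laufer77}. Separating branches by a very negative vertex, and blowing up an edge in order to use the new vertex as a bad one, both appear in \cite{N17}. In degree zero our argument is that of \cite{N05}. The general plan imitates the classical greedy proof that the packing and covering numbers of a family of subtrees of a tree agree. Lemma \ref{lem:cut} can be viewed as a combinatorial search for an endpoint of an $L$--space interval in the sense of \cite{RR}, although we do not use that theory.

Section \ref{s:prel} collects the preliminaries, and Section \ref{s:main} contains the construction, the statement and the proof. Sections \ref{s:appl} and \ref{s:ex} give applications and examples.

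\section{Preliminaries}\label{s:prel}

\subsection{Plumbing graphs and the Riemann--Roch function}
By a {\em graph} we mean a non--empty negative definite plumbing tree $G$ with all genera zero. Its vertex set is $\cV$, and its lattice $L=L(G)$ has the basis $\{E_v\}_{v\in\cV}$, with Euler numbers $e_v=(E_v,E_v)$. The dual lattice $L'$ has the basis $\{E_v^*\}_v$, where $(E^*_v,E_u)=-\delta_{uv}$, and $\cS'=\sum_v\Z_{\geq0}E_v^*$ is the Lipman cone.

The coefficients of a cycle $x$ are denoted by $x_v$, and cycles are ordered coefficientwise. We write $x^+=\max\{x,0\}$, and $x|_P$ for the part of $x$ supported on a subgraph $P$. The canonical cycle is defined by $(\K,E_v)=-e_v-2$, and $Char=\K+2L'$. For $k\in Char$ set $\chi_k(x)=-(x,x+k)/2$, and put $\chi=\chi_{\K}$. Then
\begin{equation}\label{eq:add}
\chi(x+y)=\chi(x)+\chi(y)-(x,y),\qquad \chi(E_v)=1,
\end{equation}
and explicitly
\begin{equation}\label{eq:chi}
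\chi(x)=\sum_{v\in\cV}\Big(x_v-e_v\binom{x_v}{2}\Big)-\sum_{\text{edges }(u,v)}x_ux_v .
\end{equation}
Here $\binom t2=t(t-1)/2\geq0$ for all $t\in\Z$. Thus $\chi$ of a cycle supported on a subgraph can be computed in that subgraph, and $\chi$ of a reduced cycle is its number of connected components. Lowering $e_v$ by $m$ adds $m\binom{x_v}{2}$ to $\chi(x)$.

\subsection{`Bad' vertices and obstructions}
The {\em arithmetic genus} \cite{W} is
$$p_a(G)=1-\min_{l>0}\chi(l)\geq0 .$$
The graph is {\em rational} if $p_a(G)=0$. A set $B\subseteq\cV$ is a {\em family of bad vertices} if $G$ becomes rational after the numbers $e_v$, $v\in B$, are lowered sufficiently.

\begin{definition}
An {\em obstruction} of $G$ is a cycle $l>0$ with $\chi(l)\leq0$. Its {\em core} is the set $\{v\in\cV: l_v\geq2\}$.
\end{definition}

By definiteness there are finitely many obstructions. None of them is reduced, so all cores are non--empty. The next facts are standard; (c) is due to Laufer \cite{Laufer77}.

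\begin{lemma}\label{lem:basic}
\
\begin{itemize}
\item[(a)] $\chi(x)\geq\chi(x^+)$ for every $x\in L$.
\item[(b)] $B$ is a family of bad vertices if and only if it meets the core of every obstruction.
\item[(c)] If $l$ is a minimal obstruction, then $\chi(l)=0$, and $\chi(l-E_v)=1$ whenever $l_v>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $y>0$, then $(y,y)<0$, so $(y,E_v)\leq-1$ for some $v$ with $y_v>0$. Hence $\chi(-y+E_v)=\chi(-y)+1+(y,E_v)\leq\chi(-y)$, and $\chi(-y)\geq0$ by induction. Now write $x=x^+-y$. The effective cycles $x^+$ and $y$ have no common vertex, so $\chi(x)=\chi(x^+)+\chi(-y)+(x^+,y)\geq\chi(x^+)$.

(b) Lowering the Euler numbers on $B$ by $m$ adds $m\sum_{v\in B}\binom{l_v}{2}$ to $\chi(l)$. This creates no new obstruction. For large $m$ it destroys exactly those whose core meets $B$.

(c) By (\ref{eq:add}), $\chi(l-E_v)-1=\chi(l)+(l+\K,E_v)$. Therefore
$$\sum_v l_v\big(\chi(l-E_v)-1\big)=\Big(\sum_vl_v-2\Big)\chi(l).$$
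Cycles of the form $E_v$ or $E_u+E_v$ (with $u=v$ allowed) have $\chi\geq1$, so $\sum_vl_v\geq3$. The terms on the left are non--negative by minimality, and the right hand side is non--positive. Hence all of them vanish.
\end{proof}

\subsection{Blow ups}\label{ss:blow}
Let $A$ be a single vertex, or the pair of ends of an edge. The {\em blow up} $G'$ with center $A$ has a new $(-1)$--vertex $c$ joined to the vertices of $A$. Their Euler numbers drop by one, and in the second case the old edge is erased. This operation does not change $M$. If $x'\in L(G')$, and $x\in L(G)$ is obtained by forgetting $x'_c$, then (\ref{eq:chi}) gives
\begin{equation}\label{eq:blow}
\chi(x')=\chi(x)+\frac{a(a+1)}2,\qquad\text{where } a=x'_c-\sum_{v\in A}x_v .
\end{equation}
The {\em lift} of a cycle $x\geq0$ is defined by $x'_c=\max\{0,\sum_{v\in A}x_v-1\}$. It satisfies $\chi(x')=\chi(x)$. It follows that $p_a(G')=p_a(G)$. Notice also that the core of the lift of an obstruction $l$ contains $c$ only if the core of $l$ meets $A$.

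\subsection{Lattice cohomology and its reduction}
Let $w:\Z^s\to\Z$ be a function with finite sublevel sets. Let $S_N\subset\R^s$ be the union of those unit lattice cubes, of any dimension, all of whose vertices have weight $\leq N$. Following \cite{N08}, set
$$\bH^q(\R^s,w)=\bigoplus_NH^q(S_N,\Z),\qquad \bH^q_{red}(\R^s,w)=\bigoplus_N\widetilde H^q(S_N,\Z)\qquad(q\geq0).$$
The $N$--th summand has degree $2N$, and $U$ acts by restriction. The same definition applies to any union of cubes in place of $\R^s$.

For $w=\chi_k$ we write $S_N(G,k)$ and $\bH^*(G,k)$. For $l\in L$ one has
\begin{equation}\label{eq:shift}
\chi_{k+2l}(x)=\chi_k(x+l)-\chi_k(l).
\end{equation}
So, up to a shift of degrees, $\bH^*(G,k)$ depends only on the $spin^c$--structure $[k]=k+2L$. The set $[k]\cap(\K+2\cS')$ has a smallest element $k_r$, the {\em distinguished representative} \cite{N05}. The module $\bH^*(M)=\bigoplus_{[k]}\bH^*(G,k_r)$ depends only on $M$ \cite{N08}.

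Fix a family $B$ of bad vertices, and let $\phi:\R^{\cV}\to\R^B$ be the coordinate projection. For $\bi\in\Z^B$ put
$$\overline\chi_k(\bi)=\min\{\chi_k(x): x\in L,\ \phi(x)=\bi\},$$
and let $\overline S_N(G,k)\subset\R^B$ be the corresponding spaces. Clearly $\phi$ maps $S_N(G,k)$ into $\overline S_N(G,k)$.

\begin{theorem}[Reduction Theorem, {\cite[\S3.3]{L}, \cite{LN}}]\label{th:red}
For every $N$ the projection
$$\phi:S_N(G,k_r)\cap[0,\infty)^{\cV}\longrightarrow\overline S_N(G,k_r)\cap[0,\infty)^B$$
induces an isomorphism in integral (co)homology, and there is an isomorphism of graded $\Z[U]$--modules $\bH^*(G,k_r)\cong\bH^*([0,\infty)^B,\overline\chi_{k_r})$.
\end{theorem}

In \cite{L,LN} the reduced weight is defined by special cycles $x(\bi)$, which are then shown to realize the above minimum. The projection is even a homotopy equivalence, see \cite[\S4.5]{Nfilt}. We need the following consequence for other representatives.

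\begin{corollary}\label{cor:lift}
Let $k\in\K+2\cS'$. Every reduced homology class of $\overline S_N(G,k)$ which is supported in $[0,\infty)^B$ is the image under $\phi_*$ of a reduced homology class of $S_N(G,k)$.
\end{corollary}

\begin{proof}
We have $k=k_r+2l$ with $l\geq0$. By (\ref{eq:shift}), the translations by $l$ and $\phi(l)$ identify the spaces of $k$ with those of $k_r$, at a shifted level. The second translation maps $[0,\infty)^B$ into itself, so Theorem \ref{th:red} applies.
\end{proof}

\section{Optimal Reduction Theorem}\label{s:main}

The first subsection constructs the decomposition of the graph on which everything is based. The theorem is stated in the second subsection and proved in the third.

\subsection{Cuts and peelings}

\begin{definition}
A vertex $w$ of a graph $R$ is {\em frozen} if $\chi(y)\geq y_w$ for every $y\in L(R)$ with $y_w\geq2$.
\end{definition}

A frozen vertex belongs to no core. It stays frozen if Euler numbers of $R$ are lowered and, by (\ref{eq:blow}), if $R$ is blown up. Any vertex $w$ becomes frozen when $e_w$ is lowered by $d+2$, where $d=-\min_{L(R)}\chi\geq0$. Indeed, for $y_w\geq2$ the new value of $\chi(y)$ is at least
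$$-d+(d+2)(y_w-1)\geq2(y_w-1)\geq y_w .$$

\begin{definition}
Let $(b,w)$ be an edge of $G$, and let $P\ni b$ and $R\ni w$ be the two graphs left after erasing it. We call $(b,w)$ a {\em cut}, with {\em piece} $P$ and {\em remainder} $R$, if
\begin{itemize}
\item[(C1)] $P$ is rational;
\item[(C2)] there is an effective cycle $z\in L(P)$ with $\chi(z)=1$ and $z_b=2$;
\item[(C3)] $w$ is frozen in $R$.
\end{itemize}
\end{definition}

In this situation $\chi(z+E_w)=0$, so $z+E_w$ is an obstruction.

\begin{lemma}\label{lem:cut}
Every non--rational graph has an iterated blow up which contains a cut.
\end{lemma}

\begin{proof}
A {\em branch} of $G$ is a pair $(T,v)$ of one of two kinds. Either $T=G$ and $v$ is any vertex, or $T$ is one of the two graphs left after erasing an edge and $v$ is the end of this edge in $T$. Call the branch {\em critical} if $T$ is not rational but all components of $T\setminus v$ are rational. These components are themselves branches, so a non--rational branch with the fewest vertices is critical. For a critical branch let $\mu(T,v)$ be the smallest value of $l_v$ among the cycles $l>0$ on $T$ with $\chi(l)=1-p_a(T)$.

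Suppose that $(T,v)$ is critical and that every obstruction of $T$ has $l_v\geq2$. Blow up the edge which joins $T$ to the rest of $G$; if $T=G$, blow up the vertex $v$. Let $c$ be the new vertex. The new graph has the branches $(T^-,v)$ and $(T^+,c)$. Here $T^-$ is $T$ with $e_v$ lowered by one, and $T^+=T^-\cup c$ is the blow up of $T$ at the vertex $v$. There are two cases.

\begin{itemize}
\item If $T^-$ is not rational, then $(T^-,v)$ is critical. Each obstruction of $T^-$ is one of $T$, so it has $l_v\geq2$, and its $\chi$--value in $T^-$ is strictly larger than in $T$. Thus $p_a(T^-)<p_a(T)$.
\item If $T^-$ is rational, then $(T^+,c)$ is critical and $p_a(T^+)=p_a(T)$. Lifting from $T$ to $T^+$ a cycle which realizes $\mu(T,v)$, we get $\mu(T^+,c)\leq\mu(T,v)-1$.
\end{itemize}

In both cases we obtain a critical branch for which the pair $(p_a,\mu)$ of non--negative integers is lexicographically smaller. Hence, after finitely many blow ups, we reach a critical branch $(T,v)$ which has an obstruction $l$ with $l_v\leq1$.

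We may take $l$ to be a minimal obstruction. The components $P_i$ of $T\setminus v$ are rational, so $l_v=1$. Write $l=E_v+\sum_iz_i$ with $z_i\in L(P_i)$. Since
$$0\geq\chi(l)=1+\sum_i\big(\chi(z_i)-(z_i,E_v)\big),$$
one of the cycles $E_v+z_i$ is an obstruction, and by minimality it equals $l$. Lemma \ref{lem:basic}(c) gives $\chi(z_i)=1$ and $\chi(l)=0$, whence $(z_i,E_v)=2$. Put $w=v$, and let $b$ be its neighbour in $P_i$. Then $(b,w)$ satisfies (C1) and (C2).

Finally, blow up $(b,w)$ and replace $b$ by the new vertex. The piece is replaced by its blow up at the vertex $b$, so (C1) still holds. So does (C2): give the new vertex the coefficient $2$ and use (\ref{eq:blow}) with $a=0$. The only change in the remainder is that $e_w$ drops by one. After enough repetitions (C3) holds too.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(b,w)$ be a cut of $G$ with remainder $R$.
\begin{itemize}
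\item[(a)] $p_a(R)<p_a(G)$.
\item[(b)] If $B$ is a family of bad vertices of $R$, then $B\cup\{b\}$ is one of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $y>0$ on $R$ with $\chi(y)=1-p_a(R)$. If $y_w=0$, add one by one the vertices of a shortest path from the support of $y$ to $w$. By (\ref{eq:add}) this does not increase $\chi$. So we may assume that $y_w\geq1$, and then $\chi(z+y)=1+\chi(y)-2y_w<\chi(y)$.

(b) By Lemma \ref{lem:basic}(b) we have to show that $\chi(l)\geq1$ if $l>0$ has coefficients $\leq1$ on $B\cup\{b\}$. Put $x=l|_P$ and $y=l|_R$, so that $\chi(l)=\chi(x)+\chi(y)-x_by_w$. If $y=0$, use (C1). Otherwise $\chi(y)\geq1$, because $B$ meets every core of $R$. Together with (C3) this gives $\chi(y)\geq\max\{1,y_w\}$. If $x_b=0$, then $\chi(l)\geq\chi(y)\geq1$. If $x_b=1$, then $\chi(l)\geq\chi(x)\geq1$.
\end{proof}

\begin{definition}
A {\em peeling of length $r$} is a sequence of subgraphs
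$$G=G_0\supset G_1\supset\dots\supset G_r$$
such that $G_r$ is rational and, for $1\leq j\leq r$, the graph $G_j$ is the remainder of a cut $(b_j,w_j)$ of $G_{j-1}$.
\end{definition}

\begin{proposition}\label{prop:peel}
Every graph has an iterated blow up which admits a peeling. For any peeling, $\{b_1,\dots,b_r\}$ is a family of bad vertices, and $r\leq p_a(G)$.
\end{proposition}

\begin{proof}
We use induction on $p_a(G)$. A rational graph has a peeling of length zero. Otherwise, by Lemma \ref{lem:cut}, we may assume that $G$ has a cut $(b,w)$. By Lemma \ref{lem:step}(a) and induction, an iterated blow up of the remainder has a peeling. Perform the same blow ups in $G$. They leave the piece and the edge $(b,w)$ untouched, and $w$ stays frozen. This proves the first statement. The second follows by repeated use of Lemma \ref{lem:step}.
\end{proof}

Given a peeling, we denote the piece of the $j$--th cut by $P_j$. We fix a cycle $z_j$ as in (C2) and put $l_j=z_j+E_{w_j}$. If $j<m$, then $l_m$ is an obstruction supported on $G_{m-1}\subseteq G_j$, and $w_j$ is frozen in $G_j$. Therefore
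\begin{equation}\label{eq:frozen}
(l_m)_{w_j}\leq1,\ \text{ and in particular }\ w_j\neq b_m,\qquad\text{for } j<m .
\end{equation}
The vertices $w_j$ need not be distinct.

\subsection{The statement}
Recall that $\rho(M)$ is the minimum of $\nu(G)$ over all graphs of $M$.

\begin{theorem}[\bf Optimal Reduction Theorem]\label{th:main}
Every graph of $M$ has an iterated blow up $G$ which admits a peeling, and every peeling of a graph of $M$ has length $\rho=\rho(M)$. Moreover, for such a $G$ the following hold.
\begin{itemize}
\item[(a)] $B=\{b_1,\dots,b_\rho\}$ is a family of bad vertices, and for every $[k]$
$$\bH^*(G,k_r)\cong\bH^*([0,\infty)^{\rho},\overline\chi_{k_r}).$$
\item[(b)] For $0\leq n<\rho$ and $k=\K+2\sum_{j=1}^nE^*_{w_j}$, the group $\widetilde H_n(S_n(G,k),\Z)$ has a direct summand $\Z$. Consequently,
$$\bH^q_{red}(M)\neq0\quad\Longleftrightarrow\quad0\leq q<\rho .$$
\item[(c)] Assume that for every $[k]$ there is a weighted union of cubes of $\R^s$ with the same groups $\bH^q_{red}$, $q\geq 0$, as $(G,k_r)$. Then $s\geq\rho$.
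\end{itemize}
\end{theorem}

\begin{remark}
The rank is optimal for the collection of all $spin^c$--structures. A particular one may allow a smaller rank, and we do not determine these individual minima. For integral homology spheres there is no difference. By \cite[\S4.5.2]{L}, part (a) also shows that the Seiberg--Witten invariants of $M$ can be read from reduced Poincar\'e series in $\rho(M)$ variables.
\end{remark}

\subsection{Proof of the Optimal Reduction Theorem}
Fix a graph $G$ with a peeling of length $r$, and an integer $0\leq n<r$. Put $k=\K+2\sum_{j=1}^nE^*_{w_j}$ and $S=S_n(G,k)$. The main task is to construct a map $F:S\to\R^{n+1}\setminus0$ which is surjective on $\widetilde H_n$.

The vertices of $G$ are partitioned into $P_1,\dots,P_n,G_n$, and the only edges between different parts are $(b_j,w_j)$, $j\leq n$. Since $\chi_k(x)=\chi(x)+\sum_{j\leq n}x_{w_j}$, we get
\begin{equation}\label{eq:split}
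\chi_k(x)=\sum_{j=1}^{n+1}t_j(x),\quad\text{where}\quad
\begin{cases}
t_j(x)=\chi(x|_{P_j})+(1-x_{b_j})\,x_{w_j}\quad (j\leq n),\\
t_{n+1}(x)=\chi(x|_{G_n}).
\end{cases}
\end{equation}
The point of this choice of $k$ is that the parts do not interact when $x_{b_1}=\dots=x_{b_n}=1$.

\subsubsection{\bf The first step. The map $F$}\label{sss:F}
Let $Y\subset L(G_n)\otimes\R$ be the union of the cubes on whose vertices $\chi\leq0$. We claim that in any cube of $Y$ either all vertices are $\leq0$, or none is. Otherwise some edge of the cube would join a lattice point $y\leq0$ to $y+E_v\not\leq0$. Then $(y+E_v)^+=E_v$, and Lemma \ref{lem:basic}(a) would give $\chi(y+E_v)\geq1$.

Hence $Y$ is the disjoint union of two finite subcomplexes: $Y^-$, whose vertices are $\leq0$, and $Y^+$, whose vertices are not. Choose a continuous function $f$ on $L(G_n)\otimes\R$ with $f=\pm1$ on $Y^\pm$, and define
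$$F(x)=\big(x_{b_1}-1,\ \dots,\ x_{b_n}-1,\ f(x|_{G_n})\big).$$

Suppose that the first $n$ coordinates of $F$ vanish at a point $x\in S$. The smallest cube containing $x$ lies in $S$, and each of its vertices $y$ has $y_{b_j}=1$ for $j\leq n$. As $P_j$ is rational, Lemma \ref{lem:basic}(a) gives $t_j(y)=\chi(y|_{P_j})\geq1$. Since $\chi_k(y)\leq n$, (\ref{eq:split}) forces $\chi(y|_{G_n})\leq0$. Thus $x|_{G_n}\in Y$, and the last coordinate of $F(x)$ is $\pm1$. This shows that $F$ has no zero on $S$.

\subsubsection{\bf The second step. An auxiliary graph}\label{sss:flat}
Lower the Euler numbers on $G_{n+1}$ until this subgraph becomes rational. We mark the objects of the resulting graph $G^\flat$ by $\flat$, and we identify its lattice with $L$ as a group. Frozen vertices stay frozen, so $G_0^\flat\supset\dots\supset G^\flat_{n+1}$ is a peeling. By Proposition \ref{prop:peel}, $\{b_1,\dots,b_{n+1}\}$ is a family of bad vertices of $G^\flat$, and $\{b_{n+1}\}$ is one of $G_n^\flat$.

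Let $k^\flat$ be defined on $G^\flat$ by the same formula as $k$. Its weight function is $\chi^\flat(x)+\sum_{j\leq n}x_{w_j}$. This is at least $\chi_k(x)$, with equality if all coefficients of $x$ on $G_{n+1}$ are $0$ or $1$. In particular $S^\flat:=S_n(G^\flat,k^\flat)\subseteq S$. Let $\phi$ be the projection to the coordinates $b_1,\dots,b_{n+1}$, and write $\overline S=\overline S_n(G^\flat,k^\flat)\subset\R^{n+1}$ and $\one=(1,\dots,1)$. We claim that
\begin{equation}\label{eq:homotopy}
F\ \text{ and }\ \phi-\one\ \text{ are homotopic as maps }\ S^\flat\longrightarrow\R^{n+1}\setminus0 .
\end{equation}

The first $n$ coordinates of the two maps agree. Suppose that they vanish at $x\in S^\flat$. The argument of \ref{sss:F}, applied to $G^\flat$, shows that $x|_{G_n}$ lies in a cube on whose vertices $\chi^\flat\leq0$. This cube belongs to $Y$.

If it belongs to $Y^-$, then $f(x|_{G_n})=-1$ and $x_{b_{n+1}}\leq0$. If it belongs to $Y^+$, then for each of its vertices $y$ the cycle $y^+$ is an obstruction of $G_n^\flat$, by Lemma \ref{lem:basic}(a). So $y_{b_{n+1}}\geq2$ by Lemma \ref{lem:basic}(b). In this case $f(x|_{G_n})=1$ and $x_{b_{n+1}}\geq2$.

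In both cases the last coordinates of $F(x)$ and $\phi(x)-\one$ are non--zero and have the same sign. Hence the linear homotopy proves (\ref{eq:homotopy}). In particular, no lattice point of $S^\flat$ projects to $\one$, so $\one\notin\overline S$.

\subsubsection{\bf The third step. A sphere in the reduced lattice}\label{sss:sphere}
We show that $\overline S$ contains the boundary $\Sigma$ of the cube $[0,2]^{n+1}$. For each $\bi\in\{0,1,2\}^{n+1}\setminus\{\one\}$ we have to find a lattice point of $S^\flat$ over $\bi$.

Let $h$ be the largest index with $i_h\neq1$. We first define cycles $u_1,\dots,u_{n+1}$.
\begin{itemize}
\item If $i_h=0$, let $u_j=E_{b_j}$ for all $j$.
\item If $i_h=2$, let $u_j=\sum_{v\in P_j}E_v$ for $j\leq n$, and $u_{n+1}=\sum_{v\in G_n}E_v$.
\end{itemize}
In either case $\chi(u_j)=1$. Define $x$ by the first two rows of the following table, in which $j\leq n$.
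$$
\begin{array}{c|ccc}
\text{value of $i_j$, resp.\ $i_{n+1}$}&0&1&2\\ \hline
x|_{P_j}&0&u_j&z_j\\
x|_{G_n}&0&u_{n+1}&l_{n+1}\\ \hline
t_j(x)&x_{w_j}&1&1-x_{w_j}\\
t_{n+1}(x)&0&1&0
\end{array}
$$
Then $\phi(x)=\bi$, and the last two rows follow from (\ref{eq:split}) and (C2). By (\ref{eq:frozen}) we have $x_{w_j}\in\{0,1\}$ for $j\leq n$. So each of the $n+1$ terms in (\ref{eq:split}) is at most $1$.

Moreover, $t_h(x)=0$. This is clear if $h=n+1$. If $h\leq n$, then $x|_{G_h}=\sum_{j>h}u_j$. For $i_h=0$ this gives $x_{w_h}=0$, again by (\ref{eq:frozen}), and for $i_h=2$ it gives $x_{w_h}=1$.

Therefore $\chi_k(x)\leq n$. All coefficients of $x$ on $G_{n+1}$ are $0$ or $1$, hence $x\in S^\flat$.

\subsubsection{\bf The end of the proof}
By Corollary \ref{cor:lift}, applied to $(G^\flat,k^\flat)$, there is a class $\alpha\in\widetilde H_n(S^\flat,\Z)$ with $\phi_*\alpha=[\Sigma]$ in $\widetilde H_n(\overline S,\Z)$. Now $\overline S\subset\R^{n+1}\setminus\one$, and $[\Sigma]$ generates $\widetilde H_n(\R^{n+1}\setminus\one,\Z)$. By (\ref{eq:homotopy}), $F_*\alpha$ generates $\widetilde H_n(\R^{n+1}\setminus0,\Z)$. Since $F$ has no zero on the larger space $S$, the homomorphism $F_*:\widetilde H_n(S,\Z)\to\Z$ is defined and surjective.

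Thus $\widetilde H_n(S,\Z)$ has a summand $\Z$, and $\bH^n_{red}(M)\neq0$ for all $0\leq n<r$.

A finite subcomplex of $\R^s$ has no reduced cohomology in degrees $\geq s$. So Theorem \ref{th:red}, applied to a graph realizing $\rho(M)$, gives $\bH^q_{red}(M)=0$ for $q\geq\rho(M)$. It follows that $r\leq\rho(M)$. On the other hand, $\rho(M)\leq\nu(G)\leq r$ by Proposition \ref{prop:peel}. Hence $r=\rho(M)$, and (b) is proved. The existence of $G$ and part (a) follow from Proposition \ref{prop:peel} and Theorem \ref{th:red}. Part (c) follows from (b) and the above remark on subcomplexes of $\R^s$. \qed

\section{Applications}\label{s:appl}

\subsection{A min--max formula}
We call a collection of obstructions {\em separated} if their cores are pairwise disjoint and no edge joins two different cores.

\begin{theorem}\label{th:minmax}
Let $G$ be any graph of $M$.
\begin{itemize}
\item[(a)] If $G$ has $m$ separated obstructions, then $m\leq\rho(M)$, hence $\bH^q_{red}(M)\neq0$ for $0\leq q<m$. Some iterated blow up of $G$ has $\rho(M)$ separated obstructions.
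\item[(b)] $\rho(M)\leq\nu(G)\leq2\rho(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G'$ be an iterated blow up of $G$ with a peeling, and let $B'$ be its family of $\rho(M)$ bad vertices.

(a) The center of a blow up meets at most one core of a separated collection. By \ref{ss:blow}, the new vertex can enter only this core, so the lifts are separated too. Thus $G'$ has $m$ disjoint cores, and $B'$ meets all of them.

For the second statement, the core of $l_j$ lies in $P_j$, and by (\ref{eq:frozen}) it contains no $w_i$. Every edge between different pieces has an end $w_i$. Hence $l_1,\dots,l_\rho$ are separated.

(b) Assign to each vertex $u$ of $G'$ a set $A(u)$ of vertices of $G$. For a vertex of $G$ put $A(u)=\{u\}$. For a new vertex take the union of the sets assigned to its center. By induction, $A(u)\cup A(u')$ is a vertex or an edge of $G$ whenever $u$ and $u'$ are equal or adjacent. In particular $|A(u)|\leq2$.

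By \ref{ss:blow}, the core of the iterated lift of an obstruction $l$ contains $u$ only if the core of $l$ meets $A(u)$. Therefore $\bigcup_{u\in B'}A(u)$ meets every core of $G$, and Lemma \ref{lem:basic}(b) applies.
\end{proof}

Let $\delta_v$ denote the valency of $v$. The cycle $2E_v+\sum_{u\text{ adjacent to }v}E_u$ has $\chi=2-e_v-\delta_v$. This gives a criterion which can be checked at sight.

\begin{corollary}\label{cor:sight}
If $G$ has $m$ pairwise non--adjacent vertices with $-e_v\leq\delta_v-2$, then $\bH^q_{red}(M)\neq0$ for $0\leq q<m$.
\end{corollary}

\subsection{Finite maps}
The image of a rational singularity under a finite map of normal germs is rational; in \cite{N17} this is applied to coverings of $L$--spaces. The same holds at every level of the hierarchy.

\begin{theorem}\label{th:finite}
Let $(X',0)\to(X,0)$ be a finite map of normal surface singularities whose links $M'$ and $M$ are rational homology spheres. Then $\rho(M)\leq\rho(M')$. Equivalently, $\bH^q_{red}(M')=0$ implies $\bH^q_{red}(M)=0$.
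\end{theorem}

\begin{proof}
By Theorem \ref{th:minmax}(a) there is a good resolution $\widetilde X$ of $X$ with $\rho(M)$ separated obstructions. Choose a good resolution $\widetilde X'$ of $X'$ for which the map lifts to $g:\widetilde X'\to\widetilde X$. The reduced exceptional curves satisfy $g^{-1}(E)=E'$ as sets.

Let $l$ be one of these obstructions. Write $Z=\max\{l,E\}=E+C$, where $C\geq0$ is supported on the core of $l$, and put $Z'=E'+g^*C$. Since $\chi(l)\leq0$, we have $h^1(\cO_Z)\geq h^1(\cO_l)\geq1$. By Serre duality, the sheaf $\Omega^2_{\widetilde X}(Z)/\Omega^2_{\widetilde X}$ has a non--zero section.

Logarithmic forms pull back to logarithmic forms, so this section pulls back to a section of $\Omega^2_{\widetilde X'}(Z')/\Omega^2_{\widetilde X'}$. The pullback is non--zero. Indeed, a pole of order $p\geq1$ along $E_v$ gives a pole of order $e(p-1)+1$ along a curve which dominates $E_v$ with ramification index $e$. Hence $h^1(\cO_{Z'})\neq0$.

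Let $0<y\leq Z'$ be minimal with $h^1(\cO_y)\neq0$. For each curve $E'_v$ in its support, the exact sequence
$$0\to\cO_{E'_v}(E'_v-y)\to\cO_y\to\cO_{y-E'_v}\to0$$
shows that $(y-E'_v,E'_v)\geq2$, that is, $(y+\K,E'_v)\geq0$. So $\chi(y)\leq0$, and $y$ is an obstruction whose core lies in the support of $g^*C$.

The curves $C$ belonging to separated obstructions are pairwise disjoint, and so are their preimages. Thus $\widetilde X'$ has $\rho(M)$ separated obstructions, and Theorem \ref{th:minmax}(a) applies.
\end{proof}

\subsection{Heegaard--Floer homology and almost rational graphs}
Here we use coefficients in $\mathbb F=\Z/2\Z$. Zemke \cite[Theorem 1.1]{Z} proved that, after completion with respect to $U$, $HF^-(M)$ is isomorphic to the lattice homology of $G$ as a relatively graded module. Before completion, the lattice homology in the $spin^c$--structure $[k]$ is $\bigoplus_{q,N}H_q(S_N(G,k),\mathbb F)$, and the summand $(q,N)$ has relative Maslov degree $q-2N$, cf.\ \cite{OSSz}.

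We normalize the parity in each $spin^c$--structure so that the homogeneous elements which are not $U$--torsion are even. Then $HF^-_{odd}(M)$ corresponds to the summands with $q$ odd.

\begin{corollary}\label{cor:AR}
The following are equivalent:
\begin{itemize}
\item[(i)] $M$ has an almost rational graph;
\item[(ii)] $\bH^1(M)=0$;
\item[(iii)] $HF^-_{odd}(M)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Under (i), Theorem \ref{th:red} shows that the spaces $S_N$ have no (co)homology in positive degrees. This gives the known statements (ii) and (iii). If (i) fails, then $\rho(M)\geq2$. By Theorem \ref{th:main}(b), $H_1(S_1(G,k),\Z)$ has a summand $\Z$ for suitable $G$ and $k$. So both $H^1(S_1(G,k),\Z)$ and $H_1(S_1(G,k),\mathbb F)$ are non--zero, and (ii) and (iii) fail.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}{\bf The rank can be halved.}
For $r\geq1$ take the string
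$$u_1,\ v_1,\ a_1,\ u_2,\ v_2,\ a_2,\ \dots,\ a_{r-1},\ u_r,\ v_r,$$
with Euler number $-2$ at the $u_i$ and $v_i$, and $-6$ at the $a_i$. Attach $(-6)$--leaves to the $u_i$ and $v_i$ until each of them has valency $4$. Call the result $G$.

The cycle with coefficient $3$ on the $(-2)$--vertices and $1$ elsewhere has intersection number $-3$ with the leaves and $0$ with all other vertices. Hence $G$ is negative definite. It has no $(-1)$--vertex, so it is minimal good. Each $(-2)$--vertex satisfies $-e_v=\delta_v-2$, so it is a core by itself. Thus $\nu(G)\geq2r$.

Now blow up the $r$ edges $(u_i,v_i)$, and lower the Euler numbers of the new vertices to $-6$. The resulting graph consists of pairwise non--adjacent $(-3)$--vertices of valency $4$ and of $(-6)$--vertices of valency at most $2$. Laufer's algorithm, started from $\sum_vE_v$, adds each $(-3)$--vertex once, with intersection number $1$, and then stops. By Laufer's criterion \cite{Laufer72} this graph is rational, so $\rho(M)\leq r$. By Theorem \ref{th:minmax}(b),
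$$\nu(G)=2r\qquad\text{and}\qquad\rho(M)=r .$$
The Reduction Theorem applied to $G$ gives rank $2r$, while the optimal rank is $r$. The case $r=1$ shows that in Corollary \ref{cor:AR}(i) one cannot restrict to the minimal good graph.
\end{example}

\begin{example}{\bf Comparison with a direct computation.}
The graph of \cite[Example 6.2.4]{L} has two $(-1)$--nodes, each with a $(-2)$--leaf and a $(-3)$--leaf, joined by the chain $(-7,-8)$. Its link is an integral homology sphere. The nodes form a family of bad vertices, so Corollary \ref{cor:sight} gives $\rho(M)=2$.

Let $w$ be the $(-7)$--vertex and $b$ the adjacent node. The edge $(b,w)$ satisfies (C1) and (C2), where $z$ has coefficient $2$ at $b$ and $1$ at its leaves. After blow ups it gives the first cut of a peeling, so $w_1=w$.

On the original graph, $E_w^*$ has coefficients $12,2,1,6$ along the path between the nodes, and $6,4$, respectively $3,2$, on the leaves. By (\ref{eq:chi}), $\chi(E_w^*)=-1$, and this value is unchanged by blow ups. Theorem \ref{th:main}(b) and (\ref{eq:shift}) therefore give a non--zero class in $H^1(S_0(G,\K),\Z)$. This agrees with the computation in \cite{L}, where $\bH^1$ has rank two and is concentrated in degree $0$.
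\end{example}

\end{document}
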